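# Three crossings per twist region rule out exceptional surgery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futer and Purcell proved that a knot has no nontrivial exceptional surgery if it has a prime, twist-reduced diagram with at least four twist regions, each containing at least six crossings. They left open whether six is sharp. We show that the sharp number is three. The proof extends the Euler characteristic redistribution of Lazarovich, Moriah and Pinsky to singular surfaces, and makes it quantitative along the boundary.

## 1. Introduction

Diagrams are connected and alternate within each twist region. *Prime* and *twist-reduced* are as in [FP]. A diagram is *$c$-highly twisted* if every twist region has at least $c$ crossings. We write $t$ for the number of twist regions.

Futer and Purcell [FP] showed that if a knot has a prime, twist-reduced, 6-highly twisted diagram with $t\ge4$, then (given geometrization) all its nontrivial surgeries are hyperbolic. They wrote that they "do not know whether the requirement of six crossings per twist region is sharp." To my knowledge, six has remained the best bound for general diagrams. More is known for alternating knots [La, IM] and arborescent knots [BW, W1, W2, W3]. Lazarovich, Moriah and Pinsky [LMP] showed that three crossings suffice for hyperbolicity of the *complement*, but did not consider surgery.

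**Theorem 1.** *Let $K\subset S^3$ be a knot with a prime, twist-reduced, 3-highly twisted diagram with $t\geq 4$. Then every nontrivial Dehn surgery on $K$ is hyperbolic.*

**Both constants are optimal.** The 0-surgery on a genus one knot is never hyperbolic. For odd $c$, the pretzel knot $P(c,c,c)$ has genus one and $t=3$, so $t\ge4$ is needed.

For any $t\ge 2$, take the 4-plat diagram of $\xi=1/(2-1/(2-\cdots-1/3))$, with $t-1$ twos. It has the shadow of a standard alternating 4-plat, and is prime, twist-reduced and 2-highly twisted with $t$ twist regions. Induction gives $1-\xi=2/(2t+1)$, so the knot is a hyperbolic twist knot, of genus one. Thus two crossings never suffice, however large $t$ is.

**Method.** The key idea of [LMP] is to divide the Euler characteristic of a surface among the pieces cut out by the diagram, and then pass the contributions of the wrong sign to neighbouring pieces, sometimes along a chain. We do this for singular surfaces, and arrange that a definite amount is left over each time the boundary runs between two twist regions. The initial division is the combinatorial area of Casson and Lackenby [La]. As in [FG], some of our blocks are not balls.

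### Results used

Put $[a_1,\dots,a_m]=1/(a_1+1/(a_2+\cdots+1/a_m))$. Tangles have two strings and no closed components. We use geometrization, the classification of two-bridge and Montesinos knots [BZ], and the following.

**(Q1)** [LMP, Theorem A] A link with a prime, twist-reduced, 3-highly twisted diagram with $t\ge2$ is hyperbolic.

**(Q2)** [W1, §3] Call a tangle atoroidal, or $\partial$-irreducible, if its exterior is. A sum of two atoroidal tangles, neither of them rational with denominator at most 2, is $\partial$-irreducible. If a knot is the union of two non-rational atoroidal tangles, one of them $\partial$-irreducible, then all its nontrivial surgeries are hyperbolic.

**(Q3)** [BW] A hyperbolic two-bridge knot with a nontrivial non-hyperbolic surgery has a fraction $[b_1,b_2]$ with $|b_i|\ge2$.

**(Q4)** [W1; W2, Theorems 1.1, 1.2; W3, Theorems 7.2, 7.3] A hyperbolic Montesinos knot of length three with a nontrivial non-hyperbolic surgery has a tangle of denominator 2 or is, up to mirror image, one of:

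- $K(1/q_1,1/q_2,1/q_3)$;
- $K(1/q_1,1/q_2,1/q_3-1)$ with all $q_i\ge3$;
- $K(-2/3,1/3,2/5)$;
- $K(-1/3,-[3,n],2/3)$ with $n\ne0,-1$;
- $K(-[2,n],1/3,1/3)$ with $n\neq-1$ odd.

From now on $K$ and its diagram are as in Theorem 1. Its exterior $M$ is hyperbolic by (Q1).

## 2. The diagram as a triangulation

Enclose each twist region $T$ in a rectangle, with the knot leaving at the four corners. The two *width sides* cross the ends of the twist, and the two *length sides* run along it. The $2t$ arcs of the diagram outside the rectangles are *strands*. The complementary components of the rectangles and strands are *regions*. Shrinking the rectangles to points gives a 4-valent graph $\Gamma$.

Each $T$ has two *side regions*, along its length sides, and two *end regions*. In a checkerboard colouring its side regions have one colour and its end regions the other.

Define a triangulation $\mathcal T$ of $S^2$ as follows.

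- Its vertices are the regions.
- Each strand gives a *black* edge joining the two regions it separates.
- Each twist region gives a *red* edge joining its side regions.

We identify strands and twist regions with these edges. Black edges join opposite colours, and red edges join equal colours. The faces are the triangles $uxy$, where $T=xy$ is red and $u$ is an end region of $T$. The corners of $T$ at that end are $ux$ and $uy$.

A loop or a double black edge would violate primeness, and a double red edge would violate twist-reducedness. So **$\mathcal T$ is simplicial**, and two faces share at most one edge. Conversely, any simplicial triangulation of this kind, with at least three crossings on each red edge, gives a prime, twist-reduced diagram.

If $e=uy$ is a corner of $T=xy$, call $x$ the *far side* of $T$ from $e$. The two twist regions joined by $e$ are distinct, and so are their far sides from $e$.

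A *red triangle* is a 3-cycle of red edges. An *apex* of it is a vertex joined to all three of its vertices by black edges. In Sections 4–7 we assume:

$$(\ast)\qquad\text{no red triangle has two apexes.}$$

## 3. Blocks and normal surfaces

### The blocks

Put a ball $B_T$ around each twist region, meeting the projection sphere in its rectangle. The projection sphere cuts the rest of $M$ into two balls $H^+$ and $H^-$. It cuts $\partial B_T\cap M$ into two *squares* $T^\pm\subset\partial H^\pm$.

The regions and squares are the *faces*. The boundary of a face alternates between *sides*, which lie on length or width *edges*, and *corners*, which are arcs on $\partial M$.

Untwisting identifies $B_T\cap M$ with $P\times I$, where $P$ is a disc with two holes. The width edges become $a\times\{0\}$ and $a\times\{1\}$, for an arc $a$ joining the holes. Collapse $a\times I$ along its $I$-fibres to a single width edge. This does not change $M$ up to homeomorphism. What remains of $B_T\cap M$, cut open along this edge, is a solid torus $V_T$. The *blocks* are $H^\pm$ and the $V_T$.

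Three dihedral angles meet at a length edge, one each from $H^+$, $H^-$ and $V_T$. Six meet at a width edge, two from each.

The blocks meet $\partial M$ in quadrilaterals. A strand $e=uy$ joining $T$ to $T'$ gives one quadrilateral in each of $H^\pm$, whose sides lie on $T^\pm,u,T'^\pm,y$ in this order. These two form an annulus $A_e$. Consecutive annuli along $K$ are separated by a quadrilateral of some $V_T$.

The universal cover of $\partial V_T$ is the unit square grid, with each lattice point blown up to a quadrilateral. Vertical lines cover length edges, horizontal lines cover width edges, and $T^+,T^-$ alternate along each row. The twist has $c\ge3$ half-turns, so after a possible reflection a meridian of $V_T$ has displacement $(c,1)$. Hence:

$$\text{a loop that is null-homotopic in }V_T\text{ has displacement }k(c,1),\quad k\in\mathbb Z.\tag{1}$$

Call the south-west and north-east corners of a grid square *visible*, and the other two *hidden*. Each side of a square has one visible and one hidden corner. A corner of $T$ is visible in exactly one of $T^+,T^-$.

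### Normal form

Let $F$ be a compact connected orientable surface with nonempty boundary, other than a disc. A map $(F,\partial F)\to(M,\partial M)$ is *essential* if:

- every simple closed curve with null-homotopic image bounds a disc in $F$; and
- every proper simple arc whose image is homotopic rel endpoints into $\partial M$ cuts off a disc from $F$.

Make the map transverse to the decomposition. The preimage of the faces cuts $F$ into *$H$-pieces* and *$V$-pieces*. Their boundaries consist of *region arcs*, *square arcs*, and *cusp arcs* on $\partial F$. A *length bigon* or *width bigon* is a disc piece bounded by two cusp arcs and two arcs parallel to one length or width edge, lying in the two faces of the block adjacent along that edge.

**Lemma 2.** *After a proper homotopy, an essential map satisfies:*

- **(N1)** *The preimage of a face contains no circle.*
- **(N2)** *No arc in a face has both ends on one side, has both ends on one corner, or joins a corner to an adjacent side.*
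- **(N3)** *No cusp arc has both ends on one side of its quadrilateral.*
- **(N4)** *There is no length bigon.*

*Proof.* Minimise lexicographically the number of points of $F$ on edges, the number of points of $\partial F$ on faces, and the number of circles in faces.

A circle in a face bounds a disc in $F$, and can be removed because $\pi_2(M)=0$. An arc returning to a side, or joining a corner to an adjacent side, can be pushed across that side, lowering the first number. An arc returning to a corner cuts off a disc from $F$. Discarding the disc and pushing the arc into $\partial M$ and off the face lowers the second number without raising the first.

A cusp arc violating (N3) can be pushed across its side. A length bigon can be pushed across its edge, where only three faces meet, replacing two face arcs by one. Both moves lower the second number and preserve the first. ∎

Give every dihedral angle at a length edge the size $2\pi/3$, and at a width edge $\pi/3$. Let faces meet $\partial M$ at right angles. If $\partial Z$ has $L$ vertices on length edges, $W$ on width edges, and $C$ cusp arcs, then the combinatorial area of the piece $Z$, in units of $\pi/6$, is
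$$a(Z)=2L+4W+6C-12\chi(Z).$$
The angles around each edge sum to $2\pi$, so Gauss–Bonnet gives
$$\sum_Z a(Z)=-12\chi(F).\tag{2}$$

## 4. Redistribution

By (N2), square arcs have seven types.

| type | joins |
|---|---|
| $w$ (*wiggle*) | the two length sides |
| $\ell$ | the two width sides |
| $\tau$ (*turn*) | a length side and a width side |
| $h$ | a corner and the opposite length side |
| $g$ | a corner and the opposite width side |
| $p$ | the two corners of a width side |
| $d$ | any other two corners |

A turn cuts off a corner, and is *visible* or *hidden* accordingly. A turn or $h$ lies *at* the end of $T$ containing its corner, and its *end region* is the end region there. Its *successor* is the arc in the other square of $T$ that shares its endpoint on the length edge. The successor lies in the same $V$-piece. It also lies in the $H$-piece across the region arc at that endpoint.

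We name four kinds of disc.

- A *hook* is a $V$-disc bounded by one cusp arc and $h\,w^{c-2}\,h$.
- A *ring* is a $V$-disc bounded by $\tau\,w^{c-1}\,\tau$.
- A *cap* is an $H$-disc encircling one strand, bounded by two region arcs and one turn at each end of the strand.
- A *fin* is an $H$-disc bounded, in order, by a cusp arc at $uy$, an $h$ in $T=xy$, an arc in $x$, a turn around $ux$ in the other twist region on that strand, and an arc in $u$.

The two arcs $h$ of a hook, or the two turns of a ring, are its *end arcs*. They lie at opposite ends of $T$. By (1), the end arcs of a hook start at visible corners, and those of a ring are hidden turns.

**Pivots.** Let $\Delta$ be a red triangle with an apex. Call the side of $\Delta$ containing the apex *inner*. Each twist region of $\Delta$ has an inner and an outer end, whose end regions lie strictly on those sides.

At each vertex of $\Delta$, the two incident twist regions each have one inner corner. The vertex is *matched* if these two corners are visible in the same ball $H^\pm$. In each ball, each twist region has exactly one visible inner corner. So either no vertex is matched or exactly two are. In the second case, the edge joining the matched vertices is the *pivot* of $\Delta$.

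A *$\Delta$-arc* is a region arc joining length sides of two twist regions of $\Delta$.

**The rules.** Each piece starts with balance $a(Z)$. A transfer "across" an arc is between the two pieces sharing it.

- **R1.** Each hook and each ring takes 1 across each end arc.
- **R2.** Each $V$-piece pays 2 across each arc of type $\ell$, $g$ or $d$.
- **R3.** Each cap takes 1 across each of its visible turns. If the successor of that turn is a hidden turn, the $V$-piece takes 1 across the successor.

Call a turn or $h$ *light* if its $H$-piece pays across it under R1 or R3. It then pays exactly 1, and:

**(L)** *A light $h$ is an end arc of a hook, so its successor is a wiggle. A light turn is hidden. It is either an end arc of a ring, with a wiggle as successor, or its successor is a visible turn of a cap.*

- **R4.** Suppose both turns of a cap are hidden. For each light turn, the cap takes 1 across the region arc at the width endpoint of its *other* turn.
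- **R5.** Let $U$ be a hook or ring in the pivot of $\Delta$. List its square arcs $\alpha_0,\alpha_1,\dots$ from the inner end to the outer end. Let $Z_i$ be the $H$-piece containing $\alpha_i$, and let $\rho_i$ be the region arc at the common endpoint of $\alpha_{i-1}$ and $\alpha_i$. If $\rho_1$ is a $\Delta$-arc, take $i$ maximal such that $\rho_1,\dots,\rho_i$ are all $\Delta$-arcs. Then $Z_i$ pays 1 to $Z_0$. We say that $Z_i$ *pays at* $\rho_i$.
- **R6.** Each $H$-piece pays 1 to $\partial F$ for each of its cusp arcs, with two exceptions. Width bigons pay nothing. A fin pays only if its balance after R1–R5 is positive.

At most one R5 payment is made at any region arc, since the arc determines $\Delta$, its pivot and $U$. All balances are integers. We now show that they all end non-negative.

## 5. The $V$-pieces

**Lemma 3.** *Every $V$-piece has non-negative final balance. The balance is positive if $c\ge4$ and the piece contains an $h$ but no $g$ or $d$.*

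*Proof.* Split the contribution of each vertex and each cusp arc equally between the two adjacent square arcs, and include the transfers. The resulting values are
$$w=\ell=2,\qquad \tau\ge2,\qquad h\ge4,\qquad g=3,\qquad p=6,\qquad d=4.$$
A hidden turn has value at least 3. A visible and a hidden turn sharing a length endpoint have total value 6.

The balance is the total value minus $12\chi$, so non-discs have positive balance. For a disc we need total at least 12. Lift its boundary to the grid and use (1).

*No cusp arcs.* The boundary is a non-backtracking walk on the squares. Six or more arcs give at least 12. With at most five, either $k=0$ and the walk circles one lattice point, with total $6+6$, or $|k|=1$ and the piece is a ring, with total $8+2(c-1)\ge12$.

Otherwise the cusp arcs cut the boundary into paths between lattice points. A path $d$ has value 4, a path $p$ or $gg$ has value 6, and every other path has value at least 8. So three or more paths suffice.

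*Two paths.* A total below 12 requires one path $d$, the other being $d$, $p$ or $gg$. The horizontal displacement is then at most 2, so $k=0$. The vertical displacements of $d,p,gg$ are $\pm1,0,\pm2$. So both paths are of type $d$ and join the same two lattice points. This violates (N3) or (N4).

*One path.* If it crosses at least four edges, its value is at least $3+2+2+2+3=12$. Suppose it crosses at most three.

If $k=0$, it leaves the four squares around its lattice point, steps sideways and returns. It is then $h\tau\tau h$ or $g\tau\tau g$, with one visible and one hidden turn. The first has value at least 13. In the second the turns share a length endpoint, so the value is 12.

If $k\ne0$, it crosses at least $c-1\ge2$ vertical lines. There are three possibilities.

- It crosses only two edges. Then it bounds a hook with $c=3$, of value $5+2+5$.
- It crosses three edges and has an $h$ at both ends. Its value is at least $4+2+2+4$.
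- It is $g\tau wh$, up to reversal, with displacement $\pm(3,1)$. The turn is then hidden, so the value is at least $3+3+2+4$.

For the last assertion, two or more paths give at least $8+6$. A single path has an $h$ at both ends. It crosses at least four edges (value at least 14), or is the closed path $h\tau\tau h$ above (at least 13), or bounds a hook with $c=4$ (value 14). ∎

## 6. The $H$-pieces

For an $H$-piece, "visible" refers to the ball containing it.

**Lemma 4.** *Suppose $Z$ pays at $\rho$ under R5. Write $\Delta=xyz$, with $\rho\subset y$, pivot $A=yz$, and $C=xy$. Let $\alpha$ and $\gamma$ be the arcs of $\partial Z$ adjacent to $\rho$ in $A$ and $C$.*

*(a) Either $\alpha$ is a wiggle whose other region arc is not a $\Delta$-arc, or $\alpha$ is a light arc at the outer end of $A$.*

*(b) The inner corners of $A$ and $C$ at $y$ are visible.*

*(c) If $\alpha$ is light, its end region $v$ is neither the apex nor adjacent to it, and $\gamma$ is not a turn or $h$ with end region $v$.*

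*Proof.* Part (a) is the maximality of $i$ in R5.

For (b), rotate the grid by a half-turn if necessary so that the inner end is at the bottom. The hook or ring then runs from left to right. So $\alpha$ enters its square by the left side, whose lower corner is visible. The corner of $C$ is visible too, because $y$ is matched.

For (c), $v$ lies strictly on the outer side. If it were an end region of both $A$ and $C$, it would be a second apex, contrary to $(\ast)$. ∎

Consider the further condition:

$$(\ast\ast)\qquad\text{no red edge joins the two end regions of a twist region.}$$

**Lemma 5.** *Every $H$-piece $Z$ has non-negative final balance. Under $(\ast\ast)$, the balance is positive if $Z$ is not a width bigon and contains a $g$, a $d$, a $p$, or a region arc joining the two corners of a width side.*

*Proof.* Assign the contribution of each vertex to its square arc, and include R1–R3. Debit each R4 payment made by $Z$ to its square arc at the relevant width endpoint. Each width endpoint is debited at most once. The values are
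$$w=4,\quad \ell\ge8,\quad \tau\ge4,\quad g\ge5,\quad p=0,\quad d=2,$$
and $h=1$ if light, $h=2$ otherwise. A turn that is not light, or not debited, has value at least 5. An undebited $g$ has value 6. A cusp arc has value 5, or 6 if it does not pay.

By (L), the piece across a region arc next to a light $h$ contains a wiggle, so it is not a cap. Hence:

**(D)** *If a region arc joins an $h$ to a width endpoint, then the $h$ is not light or that endpoint is not debited.*

The *total* is the sum of the values, minus R5 payments, plus R5 receipts. The balance is the total minus $12\chi(Z)$. R5 payments occur only at region arcs with both ends on length sides.

If we split each R5 payment between the two adjacent square arcs, every arc keeps a non-negative value, and $w,\tau,\ell,g$ keep at least 3. This proves the lemma for non-discs. It also gives total at least 13 for discs with three or more cusp arcs, and for discs with two cusp arcs and one of $w,\tau,\ell,g$. We treat the remaining discs.

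**Case 1: two cusp arcs.** Say they lie at strands $e,e'$. They contribute at least 10. Each of the two paths between them is one of $p,\ \rho,\ d,\ h\rho,\ h\rho h$, where $\rho$ denotes a region arc.

After R5 payments, $d$ contributes 2, and $h\rho$ and $h\rho h$ contribute at least 1. So we are done unless one path is $p$ or $\rho$. Assume this. Then $e\neq e'$, and they have exactly one common region. Consider the other path.

- *It is $p$ or $\rho$.* By (N3) and simpliciality, $Z$ is a width bigon. Its balance is 0.
- *It is $d$.* The total is at least 12. Diagonal corners have no common region, so $d$ is parallel to a length side of some $T'$. By (N4) the first path is a $p$, in some $T$. Then the red edge $T$ joins the end regions of $T'$, and $(\ast\ast)$ fails.
- *It is $h\rho$.* Say $h$ runs in $T=xy$ from $e=uy$, and $\rho\subset x$ ends at $e'$. The black edge $e'$ contains $x$ and meets $e$, so $e'=ux$. This violates (N2).
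- *It is $h\rho h$.* If $Z$ paid at $\rho$, then in the notation of Lemma 4 the two strands would be $zv$ and $xv'$, with $v,v'$ the end regions of $\alpha,\gamma$. Their common region forces $v=v'$, contrary to Lemma 4(c). So the total is at least 12.

It remains to prove positivity in the last case when $e=uz$ and $e'=ux$ are the corners of a width side of a twist region $xz$. We may assume both arcs $h$ are light.

Let $y$ be the region containing $\rho$. Then $uzy$ and $uxy$ are faces of $\mathcal T$. If $uy$ were red, $\rho$ would return to one length side. So $zy$ and $xy$ are red, and $u$ is the apex of $xyz$. Both inner corners at $y$ are hidden, so $y$ is matched and one of the arcs $h$ lies in the pivot. Thus $Z$ receives 1 under R5.

**Segments.** Now let $Z$ have at most one cusp arc. It contains no arc joining two corners. Its $k\geq1$ region arcs cut $\partial Z$ into $k$ *segments*, each of value at least 4. If $k\ge4$, the total is at least $4k-k\ge12$.

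A turn joins regions of opposite colours. A segment $w$ or $\ell$ joins distinct regions of the same colour.

**Case 2: one cusp arc.** Say it lies at $e$, in the segment $\sigma$.

Suppose $\sigma$ contains a $g$. If $k\ge2$, the total is at least $10+3$. If $k=1$, then $\sigma$ starts and ends in the same region. The region reached by the $g$ does not border $e$, so $\sigma$ has a second square arc. If this is a $g$, the total is at least 15. If it is an $h$, the total is at least 12 by (D). In that case the side regions of the twist region containing $h$ are the end regions of the one containing $g$, so $(\ast\ast)$ fails.

Otherwise $\sigma$ consists of the cusp arc and $j\in\{0,1,2\}$ arcs $h$, and has value at least $5+j$. Its ends lie in different regions, so $k\ne1$. If $k=3$, at most $1+j$ region arcs have both ends on length sides. The total is then at least $(5+j)+8-(1+j)=12$.

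So let $k=2$, with second segment $\sigma'$. If $\sigma'=\ell$, there are no R5 payments and the total is at least 13. Assume that $\sigma'$ is a wiggle or a turn.

*(i) $j=0$.* Then $\sigma'$ is a turn around $e$, which violates (N2).

*(ii) $j=1$.* Let $h$ lie in $T=xy$, with $e=uy$. If $\sigma$ joins $x$ to $y$, then $\sigma'$ is a wiggle in $T$, violating (N2). So $\sigma$ joins $x$ to $u$, and by (N2) $Z$ is a fin.

If the arc in $x$ joins two length sides, then the $h$ and the turn both have end region $u$. So $Z$ makes no R5 payment, by Lemma 4(c). The arc in $u$ ends at a corner, so it borders no cap. With (D) this gives $h+\tau\ge6$. The balance before R6 is therefore non-negative, and R6 keeps it so.

*(iii) $j=2$ and $\sigma'$ is a wiggle.* The far sides $x,x'$ from $e$ have the same colour. So we may write $e=uy$, with the arcs $h$ in $xy$ and $x'y$ and the wiggle in $xx'$. The red triangle $\Delta=xyx'$ has apex $u$.

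Both region arcs are $\Delta$-arcs, and both arcs $h$ are at inner ends. By Lemma 4(a), $Z$ makes no R5 payment. The values sum to at least 12, unless both arcs $h$ are light, when they sum to 11. In that case both inner corners at $y$ are visible. So $y$ is matched, one $h$ lies in the pivot, and $Z$ receives 1 under R5.

*(iv) $j=2$ and $\sigma'$ is a turn.* We may write $e=uy$, with the arcs $h$ in $xy$ and $x'u$, and with the turn going around $xx'$ and having its length endpoint on $x$. By (D), the values sum to at least $5+1+6=12$.

Suppose $Z$ paid at its arc in $x$. The turn has end region $x'$, and $x'y$ is a black edge. So $x'$ would be the apex of the relevant red triangle. The $h$ in $xy$ has end region $u$, which is adjacent to $x'$. Whichever of these two arcs is $\alpha$, this contradicts Lemma 4(c).

**Case 3: no cusp arcs.** Here $k$ is 2 or 3. If some segment is an $\ell$, the total is at least $8+4$ for $k=2$, and at least $8+3+3$ for $k=3$. Two wiggles alone violate (N2). Three wiggles go around a red triangle and make no payment, by Lemma 4(a), so their total is at least 12. Two possibilities remain.

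*Two turns and a wiggle.* It suffices to find, for each arc $\rho$ at which $Z$ pays, a turn of value at least 5 whose length endpoint is on $\rho$. Use the notation of Lemma 4.

- If $\alpha$ is the wiggle, the end region of the turn $\gamma$ is joined to $x,y,z$ by black edges, so it is the apex. By Lemma 4(b), $\gamma$ is visible, hence not light.
- If $\gamma$ is the wiggle, the end region of $\alpha$ is likewise the apex, contrary to Lemma 4(c).
- If both are turns, their end regions $v,v'$ are joined by the red edge of the wiggle, so both are outer. We claim that $\alpha$ is not debited. Otherwise, across the arc in $v$ lies a cap with a hidden turn in the other square of $A$. As $\alpha$ is hidden and cuts off $vy$, this cap encircles $vz$. So $vz$ is a corner of the twist region $vv'$, and $v'z$ is a black edge. Then $v'$ is an outer apex, contrary to $(\ast)$.

*Two turns.* By (N2), $Z$ is a cap. Suppose a cap around $e$, with light turn $\tau$, takes 1 under R4 from a cap around $f\ne e$. The sides joined by their common region arc both have corners $e$ and $f$. They are not both width sides, because $\mathcal T$ is simplicial. So this arc meets $\tau$ at its length endpoint. The successor of $\tau$ then cuts off $f$ and is hidden, contrary to (L).

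Thus a cap pays under R4 only to caps around the same strand. In that case both its own turns are visible, so it receives 2 under R3 and pays at most 2. A cap with exactly one visible turn receives 1 and pays at most 1. A cap with two hidden turns recovers its payments by R4. No cap pays under R5, by Lemma 4(c). ∎

## 7. The main inequality

**Proposition 6.** *Assume $(\ast)$. Let $F\to M$ be essential, and suppose $n\ge1$ of its boundary curves are not multiples of the meridian. Then*
$$-\chi(F)\ge \frac{tn}{6}.$$
*The inequality is strict if $\Gamma$ is the octahedral graph.*

*Proof.* For each of the $2t$ strands $e$, each of these $n$ curves contains a *passage*: a subarc crossing $A_e$ from one boundary circle to the other. We claim that every passage receives a payment under R6. The inequality then follows from (2) and Lemmas 3 and 5.

Suppose a passage from $T$ to $T'$ receives nothing. Its cusp arcs lie in width bigons or fins, so each joins a square to an end region of that square. The passage therefore consists of two cusp arcs, whose pieces share a region arc $\rho$ in a common end region $u$ of $T$ and $T'$.

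In a width bigon, $\rho$ joins two corners. In a fin, it joins a corner to a side. Two width bigons would give two faces of $\mathcal T$ sharing two edges. So both pieces are fins, with balance 0 before R6.

Write $e=uy$, $T=xy$ and $T'=x'y$. The turns of the fins go around $ux$ and $ux'$, in the twist region $T''$ on which $\rho$ ends.

If $\rho$ ends on a length side, each turn is the successor of the other. Neither is light, by (L). Then (D) gives $h+\tau\ge7$, so the balances are positive, a contradiction.

If $\rho$ ends on a width side, then $T''=xx'$, and $u$ is the apex of $\Delta=xyx'$. Neither turn is debited, so balance 0 forces both turns and both arcs $h$ to be light. In the ball containing the first fin, $ux$ is then hidden in both $T$ and $T''$. So $x$ is matched. Likewise $x'$ is matched, and $T''$ is the pivot.

The piece across the first fin's arc in $x$ contains a wiggle, namely the successor of its $h$. That piece is not a cap, so by (L) the fin's turn is an end arc of a ring. The fin therefore receives 1 under R5, again a contradiction. This proves the claim.

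Now let $\Gamma$ be octahedral. Opposite faces at a vertex share no other vertex, so $(\ast\ast)$ holds. Some twist region $T_0$ has an even number $c\geq4$ of crossings, since otherwise the diagram would have three components. It suffices to find one piece of positive balance.

Take a passage starting at $T_0$, and let $\beta$ be the square arc at its starting point.

- If $\beta$ is a $g$ or $d$, apply Lemma 5.
- If $\beta$ is a $p$, apply Lemma 5 to its $H$-piece. If that piece is a width bigon, use instead the next piece along the passage, which we saw is not one.
- If $\beta$ is an $h$, its $V$-piece either has positive balance by Lemma 3, or contains a $g$ or $d$, to whose $H$-piece Lemma 5 applies. ∎

**Corollary 7.** *Theorem 1 holds if $(\ast)$ holds and either $t\ge7$ or $\Gamma$ is octahedral.*

*Proof.* In both cases Proposition 6 gives
$$-\chi(F)>n.\tag{3}$$
We argue as in [A, La]. Let $N=M\cup J$ be the filling along a non-meridional slope $r$, with $J$ the solid torus.

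*$N$ is irreducible.* Otherwise a reducing sphere meeting $J$ in the least number $n$ of meridian discs gives an essential planar surface with $-\chi=n-2$, contradicting (3).

*The core of $J$ has infinite order.* Otherwise some planar surface maps properly to $M$ so that exactly one boundary curve is not a multiple of $r$. Choose one with the least number $n$ of other boundary curves. These are nonzero multiples of $r$, and $n\ge1$ because $\partial M$ is incompressible.

Compress or boundary-compress along any curve or arc violating essentiality. One resulting component again has exactly one boundary curve that is not a multiple of $r$, and has fewer boundary curves. So the map is essential. But $-\chi=n-1$, contradicting (3).

*$\pi_1N$ contains no $\mathbb Z^2$.* Suppose a torus maps $\pi_1$-injectively to $N$. Since $J$ is $\pi_1$-injective, any disc of the torus bounded by a curve in the preimage of $\partial M$ can be remapped into $J$. So we may assume that the preimage of $J$ consists of discs and essential annuli. Minimise the number of discs.

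If there are none, the preimage of $M$ consists of $\pi_1$-injective annuli or a torus. These are homotopic into $\partial M$ because $M$ is hyperbolic. The image of $\mathbb Z^2$ is then cyclic, which is absurd.

Otherwise some component $F$ of the preimage of $M$ meets $n\ge1$ discs, and $\chi(F)=-n$. By minimality, their boundaries are nonzero multiples of $r$. A curve violating essentiality bounds a disc in the torus, which can be remapped into $M$. An arc violating essentiality can be pushed into $J$, after which we remap discs into $J$ as before. Either move lowers the number of discs. So $F$ is essential, contradicting (3).

By geometrization, $N$ is hyperbolic. ∎

## 8. The remaining diagrams

Call $\xi=[a_1,\dots,a_m]$ *admissible of length $m$* if all $|a_i|\ge3$. Give $0$ length 0. By induction $|\xi|<2/5$. So $a_1$ is the integer nearest to $1/\xi$, and the length is determined by $\xi$.

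A *diagram tangle* is a tangle described, as in Section 2, by a simplicial triangulated quadrilateral with black boundary $NESW$, with at least three crossings on each red edge. We normalise fractions so that a single twist region $NS$ is an integer tangle.

**Lemma 8.** *A diagram tangle $X$ with $m$ twist regions is of one of the following kinds:*

1. *non-rational and atoroidal;*
2. *rational, containing the edge $WE$, with admissible fraction of length $m$;*
3. *rational, containing the edge $NS$, with fraction $a+\xi$, where $a$ is an integer, $|a|\ge3$, and $\xi$ is admissible of length $m-1$.*

*Proof.* Suppose neither $NS$ nor $WE$ is an edge. The double of the quadrilateral is then simplicial, so the double of $X$ is hyperbolic by (Q1). The punctured sphere fixed by the reflection is totally geodesic, hence incompressible. So $X$ is non-rational and atoroidal.

Otherwise one diagonal is a red edge $T$. The case $m=1$ is clear. For $m>1$, a flype moves $T$ to the boundary of the tangle. So $X$ is obtained by adding the twist $T$ to a tangle $X'$, which is homeomorphic to $X$.

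The quadrilateral of $X'$ is obtained by deleting the two faces at $T$ and gluing the remaining parts, one possibly reflected. It is simplicial and does not contain the diagonal $T$. The lemma follows by induction, since adding a twist adds an integer to the fraction or to its reciprocal. ∎

Suppose two vertices $N,S$ of $\mathcal T$ are each joined by black edges to three vertices $x,y,z$. These edges present $K$ as a cyclic sum of three diagram tangles $X_1,X_2,X_3$. Call this a *necklace* if no $X_i$ is an integer tangle.

**Lemma 9.** *Theorem 1 holds if the diagram has a necklace, or is the union of two rational diagram tangles.*

*Proof.* In a necklace, Lemma 8 shows that each $X_i$ is atoroidal, and that the rational ones have denominator at least 3.

Suppose $X_3$, say, is not rational. By (Q2), $X_1+X_2$ is $\partial$-irreducible. It is therefore non-rational, and so atoroidal by Lemma 8. The second part of (Q2) now applies.

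Suppose all three are rational. At most one contains the edge $NS$. So $K=K(\xi_1,\xi_2,\xi_3+a)$, where the $\xi_i$ are nonzero and admissible, and either $a=0$ or $|a|\ge3$. If $a=0$, some $\xi_i$ has length at least 2, because $t\ge4$.

Normalised by $|\xi_i|<1/2$, these data are invariants of $K$ up to order and overall sign. Every knot in (Q4) has some $|\xi_i|\ge2/5$, or has $|a|=1$, or has $a=0$ with every $\xi_i$ of length 1. So $K$ is not among them.

Finally, suppose the diagram is the union of two rational diagram tangles. They contain different diagonals of their common quadrilateral, because $\mathcal T$ is simplicial. Their continued fractions therefore join up, and $K$ is a two-bridge knot with admissible fraction $\xi$ of length $t$.

If $K$ had a nontrivial non-hyperbolic surgery, then (Q3) and the classification of two-bridge knots would give $\xi\equiv[b_1,b_2]\pmod 1$ for some $|b_i|\ge2$. If the two numbers differ, then $|[b_1,b_2]|>3/5$, so $[b_1,b_2]=\pm2/3$ and $\xi=\mp1/3$. If they are equal, comparing reciprocals gives $a_1=b_1$ and $[a_2,\dots,a_t]=1/b_2$. Either way $t\le2$, a contradiction. ∎

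**Proof of Theorem 1.** If $(\ast)$ fails, take the two apexes as $N$ and $S$. Each $X_i$ contains an edge of the red triangle as its diagonal $WE$. So we have a necklace, and Lemma 9 applies. If $(\ast)$ holds and $t\ge7$, Corollary 7 applies.

Suppose $(\ast)$ holds and $t\le6$. Collapse disjoint rational diagram tangles of $\Gamma$ to vertices, so that the resulting 4-valent graph $\Gamma'$ has the least possible number $v\ge2$ of vertices. If $v=2$, apply Lemma 9. Assume $v\ge3$. By primeness, $\Gamma'$ has no two-edge cut and no monogon.

If $\Gamma'$ has a bigon, let $X_1,X_2$ be the rational tangles at its vertices, and let $X_3$ be the rest of the diagram. These form a cyclic sum. If some $X_i$ were an integer tangle, we could merge it with a rational neighbour and lower $v$. So this is a necklace, and Lemma 9 applies.

Otherwise all $v+2$ faces of $\Gamma'$ have at least three sides, so $4v\ge3(v+2)$. Hence $v=t=6$ and every face is a triangle. Then $\Gamma=\Gamma'$ is the octahedral graph, and Corollary 7 applies. ∎
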